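\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mythm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pf}{Pf}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\diag}{diag}

\title{Prime Points on Hypersurfaces:\\ A Short Proof of the Horesh--Nevo Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

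\begin{abstract}
We give a short proof of the theorem of Horesh and Nevo on Zariski-density of prime points in hypersurfaces $\sum F_i(y)\xi_i+G(z)=m$ with two intertwined coefficients. Like the original proof, it uses Dirichlet's theorem and the three-primes theorem. The remaining work is done by one elementary lemma: the coordinates of an integer point can be made prime, one at a time, without creating new common factors among the values of coprime polynomials. The argument gives a more general local-global principle, and recovers the results on quadrics, Pfaffians and permanents.
\end{abstract}

\tableofcontents

\section{Introduction and statement of the main results}\label{sec:intro}

By \emph{Dirichlet's Theorem}, the primes in an arithmetic progression are Zariski-dense in the affine line unless a congruence prevents it. Bourgain, Gamburd and Sarnak \cite[Conj.~1.4]{BGS} proposed an analogue in which the progression is replaced by a Zariski-dense group of integer points in a simply connected simple algebraic group. One case was settled by Nevo and Sarnak \cite[Thm.~5.1]{NS}: for $n\ge3$ and $m\ne0$, the $n\times n$ matrices with prime entries are Zariski-dense in $\{\det x=m\}$ exactly when $2^{n-1}\mid m$.

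Horesh and Nevo \cite{HN} extended this to polynomials
\begin{equation}\label{eq:Delta}
\Delta(x)=F_1(y)\xi_1+\dots+F_n(y)\xi_n+G(z),\qquad x=(\xi,y,z),
\end{equation}
where $\xi,y,z$ are disjoint tuples of variables, all coefficients are integers, and no $F_i$ is the zero polynomial. Their hypothesis is that two of the $F_i$ are \emph{intertwined}, a recursive condition modelled on a pair of adjacent minors (Definition \ref{def:int}). Our purpose is to simplify the proof of their main theorem.

As in \cite{HN}, varieties are sets of real points and primes may have either sign. An integer point is \emph{prime}, or \emph{odd}, if all of its coordinates are. For an integer point $y$, let $\eps(y)$ be the largest integer such that $2^{\eps(y)-1}$ divides every $F_i(y)$. It exists only if some $F_i(y)$ is non-zero, and this is understood whenever $\eps(y)$ is written.

\begin{mythm}[Main Theorem; {\cite[\S5]{HN}}]\label{thm:main}
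Let $\Delta$ be as in \eqref{eq:Delta} with $n\ge3$, and let $m\in\ZZ$. Suppose that two of $F_1,\dots,F_n$ are intertwined and that $G-m$ is not the zero polynomial. Then prime points are Zariski-dense in $\X_m=\{\Delta=m\}$ if and only if some odd point $x^*=(\xi^*,y^*,z^*)$ satisfies
\begin{equation}\label{eq:cong}
m\equiv\Delta(x^*)\pmod{2^{\eps(y^*)}}.
\end{equation}
In that case $x^*$ can be chosen on $\X_m$.
\end{mythm}

It turns out to be easier to prove a more general statement. Call polynomials \emph{coprime} if they have no non-constant common factor over $\QQ$ (equivalently, over $\RR$). Call a non-zero integer vector $(a_0,\dots,a_n)$ \emph{balanced at the prime $p$} if the smallest of the $p$-adic valuations $v_p(a_i)$ occurs at least twice and, when $p=2$, occurs an even number of times.

\begin{mythm}\label{thm:lg}
Let $n\ge3$, and let $\bF=(F_0,\dots,F_n)$ be non-zero polynomials in $\ZZ[t_1,\dots,t_L]$, any $n$ of which are coprime. Prime points are Zariski-dense in
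\[
\X=\{(\xi,t): F_0(t)+F_1(t)\xi_1+\dots+F_n(t)\xi_n=0\}
\]
if and only if, for every prime $p$, there is a point $b_p\in\ZZ^L$ with coordinates prime to $p$ such that $\bF(b_p)$ is balanced at $p$.
\end{mythm}

Some coprimality hypothesis is needed: $t(\xi_1+\xi_2+\xi_3)=1$ meets the local conditions at $t=1$, and has no prime points.

The proofs of Theorems \ref{thm:main} and \ref{thm:lg} occupy Sections \ref{sec:method}--\ref{sec:main}. In the last two sections we also derive the four families treated in \cite{HN}. Write $\Omega_\ell=\left[\begin{smallmatrix}0&I_\ell\\-I_\ell&0\end{smallmatrix}\right]$.

\begin{mythm}[\cite{HN}]\label{thm:ex}
Let $m\ne0$ be an integer. In each case below, prime points are Zariski-dense in $\{\Delta=m\}$ if and only if $m$ satisfies the stated condition.
\begin{enumerate}
\item[(a)] $\Delta=\sum_{i=1}^n\xi_iy_i+\sum_{i=1}^kz_i^2$, with $n\ge3$ and $k\ge0$: \ $m\equiv n+k\pmod 2$.
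\item[(b)] $\Delta=\pf(x)$, in the entries above the diagonal of an anti-symmetric $2n\times2n$ matrix, with $n\ge2$: \ $m$ is odd.
\item[(c)] $\Delta=\pf(x^{\mathrm t}\Omega_\ell x)$ on $2\ell\times2n$ matrices, with $\ell\ge2$ and $\ell\ge n\ge1$: \ $2^{2n-1}\mid m$.
\item[(d)] $\Delta=\perm(x)$ on $n\times n$ matrices, with $n\ge3$ and $s=\lfloor\log_2(n+1)\rfloor$:
\[
m\equiv\begin{cases}2^{n-s}\pmod{2^{n-s+1}}&\text{if }n=2^s-1,\\ 0\pmod{2^{n-s}}&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{mythm}

\paragraph{Connection to earlier work.}
The plan of fixing every variable except $\xi$ and then applying the three-primes theorem comes from \cite{NS}, and both \cite{HN} and this paper follow it. The difficulty is to find enough prime points at which the coefficients have suitable common divisors. In \cite{HN} these are built by induction on the depth of the intertwining. Each level of that induction uses a result on values of linear forms, proved in an appendix, and a fibration lemma based on Chevalley's theorem. We replace this construction by Lemma \ref{lem:key}, which applies to any coprime polynomials and treats all variables alike. Intertwining is then needed only to check the hypotheses of Theorem \ref{thm:lg}, and the algebraic geometry reduces to one division of polynomials. No result proved in \cite{HN} is used.

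Lemma \ref{lem:key} is a version for prime arguments of Schinzel's theorem \cite{Sch} that coprime polynomials without a fixed divisor take coprime values. See \cite{Ek,Po,BD} for densities, \cite{BDKN} for other rings, and \cite{ISW} for a sieve with prime inputs. The mechanism of its proof is the known fact that a B\'ezout identity in one variable makes the common divisors of the values periodic \cite{FP,BDN}. We apply it once in each coordinate direction.

\section{The method of proof: linear equations in primes}\label{sec:method}

Besides Dirichlet's Theorem, our only analytic input is the following classical form of Vinogradov's theorem. It is also the analytic input of \cite{HN}.

\begin{thm}[Vinogradov; Vaughan {\cite[Ch.~3]{Va}}]\label{thm:vin}
Let $n\ge3$, and let $a_0,\dots,a_n$ be non-zero integers with greatest common divisor $d$. Suppose that any $n$ of them have greatest common divisor $d$, and that $2d\mid a_0+\dots+a_n$. Then there is $\kappa>0$ such that, for all large $T$, the equation
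\begin{equation}\label{eq:lin}
a_0+a_1\xi_1+\dots+a_n\xi_n=0
\end{equation}
has at least $\kappa T^{n-1}/(\log T)^n$ solutions in primes with $|\xi_i|\le T$.
\end{thm}

In \cite{Va} the result is set as an exercise. A full proof is contained in the single-equation case of \cite[Thm.~1.8]{GT}, which is unconditional.

The first hypothesis says that every minimal valuation occurs at least twice. The second says that an even number of the $a_i/d$ are odd. Together they say that $(a_0,\dots,a_n)$ is \emph{balanced at every prime}.

\begin{cor}\label{cor:vin}
Let $n\ge3$, let $(a_0,\dots,a_n)$ have non-zero entries and be balanced at every prime, and let $r(\xi_1,\dots,\xi_{n-1})$ be a non-zero real polynomial. Then \eqref{eq:lin} has a prime solution at which $r\ne0$.
\end{cor}

\begin{proof}
A solution is determined by its first $n-1$ coordinates. By induction on the number of variables, $r$ has only $O(T^{n-2})$ integer zeros in $[-T,T]^{n-1}$. For large $T$, Theorem \ref{thm:vin} gives more solutions than that.
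\end{proof}

\section{Making the coordinates prime, one at a time}\label{sec:key}

\begin{lem}\label{lem:key}
Let $f_1,\dots,f_s\in\ZZ[t_1,\dots,t_L]$ be coprime, and let $H\in\RR[t_1,\dots,t_L]$ be non-zero. There is an integer $M_0\ge1$ with the following property. For every positive multiple $M$ of $M_0$, and every $b\in\ZZ^L$ with coordinates prime to $M$, there is a prime point $t\equiv b\pmod M$ such that $H(t)\ne0$ and every prime dividing all the $f_i(t)$ divides $M$.
\end{lem}

\begin{proof}
For each $j$, Gauss's lemma shows that the $f_i$ remain coprime as polynomials in $t_j$ over the field of rational functions in the other variables. Clearing denominators in a B\'ezout identity, we obtain a non-zero polynomial
\[
R_j\in f_1\ZZ[t]+\dots+f_s\ZZ[t]\quad\text{which does not involve }t_j.
\]
Put $P=HR_1\cdots R_L$. Choose $c\in\ZZ^L$ with non-zero coordinates and $P(c)\ne0$, and set $M_0=|c_1\cdots c_L\,R_1(c)|$.

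Given $M$ and $b$, call an integer point $t$ \emph{good} if $P(t)\ne0$ and every prime dividing all the $f_i(t)$ divides $M$. The point $c$ is good, since a common divisor of the $f_i(c)$ divides $R_1(c)$. We replace its coordinates by primes in turn, keeping the point good.

Suppose that $t$ is good and $t_j=c_j$. Let $Q$ be the product of the primes that divide the non-zero integer $R_j(t)$ but not $M$. Then $Q$ is prime to $M$, and hence to $c_j$. By the Chinese Remainder Theorem and Dirichlet's Theorem, there are infinitely many primes $\pi$ with
\[
\pi\equiv b_j\pmod M,\qquad \pi\equiv c_j\pmod Q.
\]
Let $t'$ be $t$ with its $j$-th coordinate replaced by $\pi$. Since $P(t)\ne0$, we can choose $\pi$ so that $P(t')\ne0$. If a prime $p\nmid M$ divided all the $f_i(t')$, it would divide $R_j(t')=R_j(t)$, and therefore $Q$. Then $t'\equiv t\pmod p$, so $p$ would divide all the $f_i(t)$, although $t$ is good. Hence $t'$ is good.

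After the steps $j=1,\dots,L$ we have a good prime point congruent to $b$ modulo $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lg}]
\emph{Necessity.} Fix $p$. Choose a real $t$ with no coordinate $\pm p$ and with all $F_i(t)\ne0$. The fiber of $\X$ over $t$ is a hyperplane on which no $\xi_i$ is constant, so it contains a point with no coordinate $\pm p$. Thus
\[
F_n(t)\prod_i(\xi_i^2-p^2)\prod_j(t_j^2-p^2)
\]
does not vanish identically on $\X$. By density, it is non-zero at some prime point $(\xi,b_p)\in\X$. All coordinates of this point are prime to $p$. The integers $F_0(b_p),F_1(b_p)\xi_1,\dots,F_n(b_p)\xi_n$ are therefore not all zero, have the same valuations as the entries of $\bF(b_p)$, and add up to zero. Dividing by their largest common power of $p$ and reducing modulo $p$, we see that $\bF(b_p)$ is balanced at $p$.

\emph{Sufficiency.} Write $\Phi=F_0+\sum_{i\ge1}F_i\xi_i$, and let $h\in\RR[\xi,t]$ vanish at all prime points of $\X$. Division by $\Phi$ with respect to $\xi_n$ gives, for some $D\ge0$,
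\begin{equation}\label{eq:div}
F_n^D\,h=q\,\Phi+r,\qquad q\in\RR[\xi,t],\quad r\in\RR[\xi_1,\dots,\xi_{n-1},t].
\end{equation}
A common factor of $F_n$ and $\Phi$ involves no $\xi_i$, so it divides all of $F_0,\dots,F_n$ and is constant. Hence if $r=0$, then $\Phi\mid h$ and $h$ vanishes on $\X$, as required.

Suppose that $r\ne0$. Let $H(t)$ be the product of $F_0\cdots F_n$ and a non-zero coefficient of $r$, viewed as a polynomial in $\xi$. The products $F_iF_k$, $0\le i<k\le n$, are coprime, because an irreducible factor of all of them would divide at least $n$ of the $F_i$. Let $M_0$ be given by Lemma \ref{lem:key} for these products and $H$.

Take $M=(2M_0)^e$, with $e\ge1$ so large that $\bF(b_p)\not\equiv0\pmod{p^e}$ for every $p\mid 2M_0$. Choose $b$ with $b\equiv b_p\pmod{p^e}$ for all these $p$, and let $t\equiv b\pmod M$ be the prime point provided by the lemma. Then $\bF(t)$ is balanced at every prime $p$:
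\begin{itemize}
\item If $p\mid M$, then $\bF(t)\equiv\bF(b_p)\not\equiv0\pmod{p^e}$. The two vectors therefore have their entries of smallest valuation in the same places.
\item If $p\nmid M$, then $p$ is odd and does not divide some $F_i(t)F_k(t)$. Two entries therefore have valuation $0$.
\end{itemize}
Since $H(t)\ne0$, the entries of $\bF(t)$ and the polynomial $r(\,\cdot\,,t)$ are non-zero. Corollary \ref{cor:vin} now gives a prime point $(\xi,t)\in\X$ at which $r\ne0$. But $h$ and $\Phi$ vanish at this point, contradicting \eqref{eq:div}.
\end{proof}

\section{Intertwined coefficients: Main Theorem}\label{sec:main}

\begin{defn}[{\cite[\S4]{HN}}]\label{def:int}
Split the variables $y$ into disjoint tuples $u,\tilde u,v,w$, where $u$ and $\tilde u$ have the same positive length. Let
\[
F=\sum_i\alpha_i(v)u_i+\beta(v,w),\qquad \tilde F=\sum_i\alpha_i(v)\tilde u_i+\beta(v,w),
\]
where the polynomials $\alpha_i,\beta$ have integer coefficients. The pair $F,\tilde F$ is \emph{intertwined of depth $1$} if $v$ is empty and the greatest common divisor of the integers $\alpha_i$ is a power of $2$ (possibly $1$). It is \emph{intertwined of depth $d\ge2$} if two of the $\alpha_i$ are intertwined of depth $d-1$.
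\end{defn}

A \emph{sign vector} is a point all of whose coordinates are $\pm1$.

\begin{lem}\label{lem:int}
Intertwined polynomials $F,\tilde F$ are coprime, and for every odd prime $p$ there is a sign vector $y$ with $F(y)=\tilde F(y)\not\equiv0\pmod p$.
\end{lem}

\begin{proof}
The $\alpha_i$ are coprime, and $\alpha_j(v)\not\equiv0\pmod p$ for some $j$ and some sign vector $v$. This is clear in depth $1$, and holds by induction in greater depth. In particular $\tilde F\ne0$. A common factor of $F$ and $\tilde F$ involves no $u_i$, since $\tilde F$ does not. So it divides every $\alpha_i$, and is constant.

Now take the above $v$ and set all other variables equal to $1$, so that $F=\tilde F$. Changing both $u_j$ and $\tilde u_j$ to $-1$ lowers this common value by $2\alpha_j(v)\not\equiv0\pmod p$. One of the two values is therefore prime to $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
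We use the intertwining only through two consequences of Lemma \ref{lem:int}:
\begin{enumerate}
\item[(I)] $F_1,\dots,F_n$ are coprime;
\item[(II)] for each odd prime $p$, two of $F_1,\dots,F_n$ are prime to $p$ at some sign vector $y$.
\end{enumerate}
Put $t=(y,z)$ and $F_0=G-m\neq0$. The polynomial $F_0$ is coprime to each other $F_i$, since they involve disjoint variables. With (I), this shows that any $n$ of $F_0,\dots,F_n$ are coprime, so Theorem \ref{thm:lg} applies to $\X_m$.

If prime points are dense, the proof of necessity above, with $p=2$, gives an odd point $x^*\in\X_m$ with $F_n(y^*)\ne0$. It satisfies \eqref{eq:cong}.

Conversely, let $x^*$ be an odd point satisfying \eqref{eq:cong}, and write $\eps=\eps(y^*)$ and $b_2=(y^*,z^*)$. For $i\ge1$ we have $F_i(y^*)\xi_i^*\equiv F_i(y^*)\pmod{2^\eps}$, so \eqref{eq:cong} reads
\[
F_0(b_2)+F_1(b_2)+\dots+F_n(b_2)\equiv0\pmod{2^\eps}.
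\]
Thus the smallest $2$-adic valuation of a summand is $\eps-1$, and it occurs an even number of times. That is, $\bF(b_2)$ is balanced at $2$. For odd $p$, take $b_p=(y,1,\dots,1)$ with $y$ as in (II). By Theorem \ref{thm:lg}, prime points are Zariski-dense in $\X_m$.
\end{proof}

\begin{rem}
The requirement that $\eps(y^*)$ exist is essential: an odd point of $\X_m$ at which every $F_i$ vanishes does not suffice. For an example, put $s_j=y_j-1$ for $1\le j\le20$. Start from the pair $(16s_1,16s_2)$, and four times replace the current pair $(A,B)$ by $(As_i+Bs_j,\,As_k+Bs_l)$, using four new variables. The resulting $F_1,F_2$ are intertwined, and each is $16$ times a quintic form in $s$. Let $N$ be an integer lift of the norm form of $\mathbb F_{32}/\mathbb F_2$, and take
\[
F_3=\sum_{i=0}^3 2^iN(s_{5i+1},\dots,s_{5i+5}),\qquad G=16(z-1)^5.
\]
Then $(1,\dots,1)\in\X_0$. At an integer point with $s\ne0$, however, $v_2(F_3)$ is smaller than $v_2(F_1)$ and $v_2(F_2)$. It also differs from $v_2(G)$, since it is not $4$ modulo $5$. So $(G,F_1,F_2,F_3)$ is never balanced at $2$, and prime points are not dense in $\X_0$.
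\end{rem}

\section{The homogeneous varieties}\label{sec:hom}

The proof just given shows that Theorem \ref{thm:main} holds whenever (I) and (II) do. In the examples these conditions can be checked directly. Call a polynomial \emph{multi-affine} if it has degree at most one in each variable. The following is immediate by induction on the number of variables.

\begin{fact}\label{fact:ma}
Let $a,b$ be elements of a commutative ring with $a-b$ invertible. A multi-affine polynomial over this ring which vanishes on $\{a,b\}^N$ is zero.
\end{fact}

\begin{lem}\label{lem:check}
Suppose that each variable $y_j$ is absent from at least one $F_i$. Suppose also that one of the $F_i$, say $F$, is multi-affine and has a coefficient $\pm1$, and that another is obtained from $\pm F$ by replacing some variables with distinct ones not occurring in $F$. Then \textup{(I)} and \textup{(II)} hold.
\end{lem}

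\begin{proof}
A common factor of the $F_i$ can involve no variable, which gives (I). By Fact \ref{fact:ma} over $\ZZ/p\ZZ$, some choice of signs makes $F$ prime to $p$. Giving each new variable the sign of the one it replaces, we obtain (II).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}(a)]
Lemma \ref{lem:check} applies to $F_i=y_i$. At every odd point, $\eps(y)=1$ and $\Delta\equiv n+k\pmod2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}(b)]
Expand along the first row, which has $2n-1\ge3$ free entries. The coefficient of $x_{1j}$ is, up to sign, the Pfaffian with rows and columns $1$ and $j$ deleted. Replacing each $x_{3k}$ by $x_{2k}$ turns the coefficient of $x_{12}$ into that of $x_{13}$, up to sign, so Lemma \ref{lem:check} applies. A Pfaffian of order $2k$ is a signed sum of $1\cdot3\cdots(2k-1)$ monomials, and so is odd at odd points. Hence $\eps(y)=1$ and $\Delta$ is odd at every odd point.
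\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}(c)]
Let $\rho_1,\dots,\rho_{2\ell}$ be the rows of $x$. The matrix $x^{\mathrm t}\Omega_\ell x$ represents the $2$-form $\sum_{i\le\ell}\rho_i\wedge\rho_{i+\ell}$. Taking its $n$-th exterior power gives the formula, also used in \cite[\S7]{HN},
\[
\Delta=\sum_{I\subset\{1,\dots,\ell\},\ |I|=n}\det Z_I,
\]
where $Z_I$ has the pairs of rows $\rho_i,\rho_{i+\ell}$ for $i\in I$. No monomials cancel in this sum. Take for $\xi$ the last column of $x$. The coefficient of $\xi_i$ is non-zero and multi-affine, has coefficients $\pm1$, and does not involve $\rho_i$. Replacing $\rho_{1+\ell}$ by $\rho_1$ turns the coefficient of $\xi_1$ into minus that of $\xi_{1+\ell}$. So Lemma \ref{lem:check} applies.

The determinant of an odd $k\times k$ matrix is divisible by $2^{k-1}$, as one sees by subtracting the first row from the others. Hence $2^{2n-1}\mid m$ is necessary. Conversely, let $m=2^{2n-1}r$, and let $J$ be the matrix of ones. Take
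\[
Z_{\{1,\dots,n\}}=J+\diag(0,2,\dots,2,2r),
\]
whose determinant is $m$, and fill the remaining rows of $x$ with ones. Every other $Z_I$ has two equal rows, so $x$ is an odd point with $\Delta(x)=m$. As $m\ne0$, not all coefficients vanish there, and \eqref{eq:cong} holds.
\end{proof}

\section{The permanent variety}\label{sec:perm}

The congruences for the permanent come from expanding around $J$ and using Legendre's formula. They are classical for matrices of signs \cite{KS}; see also \cite[\S8]{HN}.

\begin{proof}[Proof of Theorem \ref{thm:ex}(d)]
Expand along the first row. The coefficient $F_j$ is the permanent of the minor omitting column $j$, so Lemma \ref{lem:check} applies. Every odd matrix has the form $J+2B$, and
\begin{equation}\label{eq:perm}
\perm(J+2B)=\sum_{j=0}^n2^{n-j}\,j!\;\sigma_{n-j}(B),
\end{equation}
where $\sigma_k(B)$ is the sum of the permanents of all $k\times k$ submatrices, with $\sigma_0=1$. By Legendre's formula, $v_2(2^{n-j}j!)=n-s_2(j)$, where $s_2(j)$ is the binary digit sum of $j$. The maximum of $s_2(j)$ for $0\le j\le n$ is $s=\lfloor\log_2(n+1)\rfloor$. If $n=2^s-1$, it is attained only at $j=n$, which gives the constant term. So the permanent of every odd matrix satisfies the congruence in (d), and the condition is necessary.

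The right side of \eqref{eq:perm} is multi-affine in $B$ and has a coefficient of valuation $n-s$. By Fact \ref{fact:ma} over $\ZZ/2^{n-s+1}\ZZ$, the least valuation of the permanent of an odd $n\times n$ matrix is therefore exactly $n-\lfloor\log_2(n+1)\rfloor$. Applying this to the $F_j$, which are permanents of order $n-1$, we find an odd $y^*$ with
\[
\eps(y^*)=n-\lfloor\log_2n\rfloor=\begin{cases}n-s+1&\text{if }n=2^s-1,\\ n-s&\text{otherwise.}\end{cases}
\]
Thus $2^{\eps(y^*)}$ is the modulus in (d). If $m$ satisfies (d), then $y^*$ together with any odd first row satisfies \eqref{eq:cong}.
\end{proof}

\end{document}
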